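\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref,enumitem}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\upshape(\alph*)},leftmargin=2pc}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\qftp}{\operatorname{qftp}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ind}{\downarrow}
\newcommand{\rest}{{\restriction}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\pre}[2]{{}^{#1}#2}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A Main Gap Theorem for universal classes}
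\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming $\mathsf{GCH}$, we prove a structure/nonstructure dichotomy for all universal classes, with no compactness, amalgamation, or restriction on the language. Either every model is freely generated by a well-founded tree of substructures, with uniform bounds on their size and on the rank of the tree, so that there are at most $\beth_\varepsilon(|\alpha|)$ models of size $\aleph_\alpha$ for a fixed $\varepsilon$; or else, for every large enough successor $\kappa$ of a regular cardinal, there are at least $\kappa$ models of size $\kappa$ or one of them realizes $\kappa$ many $\LL_{\infty\kappa}$-types over a smaller set. In the first case isomorphism is $\kappa^+$-Borel at every such $\kappa=\aleph_\alpha>\beth_\varepsilon(|\alpha|)$. The nonstructure alternative is weaker than the $2^\kappa$ models predicted by Shelah. The main step shows that every model becomes saturated in a superstable class once it is labeled with its own large types.
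\end{abstract}

\maketitle

\section{Introduction}

\emph{We assume $\mathsf{GCH}$ throughout. A cardinal is called \textbf{suitable} if it is the successor of an infinite regular cardinal.}

Given a class of structures $K$, let $I(\kappa,K)$ be the number of its members of size $\kappa$, up to isomorphism. Classification theory aims to show that either the members of $K$ can all be assembled from small pieces according to a fixed scheme, or $K$ is complicated in all large cardinals. For first-order theories this is Shelah's Main Gap.

\begin{theorem}[Shelah {\cite[XII.6.1]{Sh90}}]\label{thm:Shelah}
Let $T$ be a countable complete first-order theory and $\alpha>0$. If $T$ is classifiable shallow, then $I(\aleph_\alpha,T)<\beth_{\omega_1}(|\alpha|)$. Otherwise $I(\aleph_\alpha,T)=2^{\aleph_\alpha}$.
\end{theorem}

The same dividing line appears in generalized descriptive set theory. Write $\cong^\kappa_K$ for isomorphism on the members of $K$ with domain $\kappa$, and $B(\kappa,K)$ for its Borel rank.

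\begin{theorem}[Friedman--Hyttinen--Kulikov \cite{FHK14}, Mangraviti--Motto Ros \cite{MMR}]\label{thm:MMR}
Let $T$ be as above and $\kappa^{<\kappa}=\kappa>2^{\aleph_0}$. If $T$ is classifiable shallow, then $\cong^\kappa_T$ is $\kappa^+$-Borel of countable rank. Otherwise it is not $\kappa^+$-Borel.
\end{theorem}

The comparison of Borel ranks with Scott heights in \cite{MMR} works for every class closed under isomorphism. The gap itself, however, comes from Shelah's decomposition of models into trees, and hence from compactness.

\begin{question}\label{q:main}
Does the gap survive outside first-order logic?
\end{question}

Shelah conjectured that it does \cite[\S0]{Sh13}. It is known for excellent classes, by Grossberg and Hart \cite{GH89}, and for sufficiently saturated models in homogeneous classes, by Hyttinen and Shelah \cite{HS01} and Grossberg and Lessmann \cite{GL05}. In each case a strong form of amalgamation is part of the setting. The test case that Shelah proposed for a theory without such assumptions is that of \emph{universal classes}, that is, classes of structures in a finitary language which are closed under isomorphisms, substructures, and unions of chains \cite{Sh87}, \cite[Chapter V]{Sh09}. Locally finite groups are a standard example. Building on Shelah's work, Vasey \cite{Va17} proved the eventual categoricity conjecture for universal classes, and a proof for all abstract elementary classes has recently been announced \cite{OAI26}. As far as we know, no general structure theorem for universal classes was available beyond the categorical case.

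We prove such a theorem. Call a structure of size $\kappa$ \emph{stable} if over every subset of size $<\kappa$ it realizes fewer than $\kappa$ many $\LL_{\infty\kappa}$-types of finite tuples. Call $K$ \emph{decomposable} if there are a cardinal $\nu$ and an ordinal $\delta$ such that every member of $K$ is the free amalgam of a well-founded tree, of rank at most $\delta$, of substructures of size at most $\nu$ (Definition~\ref{def:dec}).

\begin{theorem}[Main Gap for universal classes]\label{thm:main}
For every universal class $K$, exactly one of the following holds.
\begin{enumerate}[label={\upshape(\arabic*)}]
\item\label{main1} $K$ is decomposable. In this case there is an ordinal $\varepsilon$ such that for every $\alpha$
\[
I(\aleph_\alpha,K)\le\beth_\varepsilon(|\alpha|),
\]
and for every $M\in K$ of size $\aleph_\alpha$ and $A\subseteq M$, the group $\operatorname{Aut}(M/A)$ has at most $|A|+\beth_\varepsilon(|\alpha|)$ orbits on finite tuples.
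\item\label{main2} For every large enough suitable $\kappa$, either $I(\kappa,K)\ge\kappa$ or $K$ has an unstable member of size $\kappa$.
\end{enumerate}
\end{theorem}

The structure side also has the expected descriptive consequence, at the cardinals where the bound on the spectrum is informative.

\begin{theorem}\label{thm:borel}
If $K$ is decomposable, then $\varepsilon$ can be chosen so that for every suitable $\kappa=\aleph_\alpha>\beth_\varepsilon(|\alpha|)$ the relation $\cong^\kappa_K$ is $\kappa^+$-Borel and
\[
B(\kappa,K)<\max\{I(\kappa,K),\aleph_0\}^+\le\kappa .
\]
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} is only a partial answer to Question~\ref{q:main} for universal classes. Its structure side covers all models in all cardinalities. Its nonstructure side falls short of Theorem~\ref{thm:Shelah} in two ways: it gives $\kappa$ models instead of $2^\kappa$, and it allows many types in place of many models. See Section~\ref{sec:open}.
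\end{remark}

The obstacle to decomposing an arbitrary model is that it may omit the configurations which the decomposition needs. We deal with this by changing the class until the model omits nothing. After some preliminaries in Section~\ref{sec:free}, in Section~\ref{sec:labels} we label each model with the set of types that it realizes many times, and we iterate this operation transfinitely. The labels are treated as formal data, so that labeled models remain closed under unions and free amalgams. On enough models they can also be recovered from the underlying structure, so that having few models makes every stage superstable. A pigeonhole argument then shows that each member of $K$ is saturated at some stage (Theorem~\ref{thm:sat}). In Section~\ref{sec:dec} we decompose saturated models, obtaining NDOP at one stage from superstability at the next. The two theorems are proved in Section~\ref{sec:gap}.

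Several ingredients are due to Shelah. The free amalgams and the smoothness argument of Section~\ref{subsec:free} are versions of results in \cite[V.A--V.C]{Sh09} (see also \cite{Va17}), and the idea of passing to successively finer submodel relations comes from the same book. The use of stationary sets to build many models, and the plan of Section~\ref{sec:dec} (domination, orthogonality, minimal rank, depth), follow \cite{Sh90}; see also \cite{HM85}. What we believe to be new is the labeling of Section~\ref{sec:labels} and the resulting reduction of all models to saturated ones.

\section{Free amalgamation}\label{sec:free}

Fix a universal class $K$ in a language $\LL$. We write $\gen{A}$ for the substructure generated by $A$, and $\qftp$ for quantifier-free types. Until the end of Section~\ref{sec:dec} we assume:
\begin{equation}\label{few}
I(\lambda,K)<\lambda\ \text{ for arbitrarily large suitable }\lambda. \tag{$*$}
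\end{equation}

\subsection{Free amalgams}\label{subsec:free}

In this subsection all tuples are finite.

\begin{fact}[\cite{Sh72,GS86}]\label{fact:order}
Let $\psi$ be an $\LL_{\infty\omega}$-sentence and $\varphi(x,y)$ a quantifier-free formula. Suppose that for every cardinal $\rho$ some model of $\psi$ contains tuples $(a_i)_{i<\rho}$ with $\varphi(a_i,a_j)\Leftrightarrow i<j$. Then $\psi$ has $2^\lambda$ models of size $\lambda$ for all large enough $\lambda$.
\end{fact}

Membership in $K$ depends only on finitely generated substructures, so $K$ is axiomatizable in $\LL_{\infty\omega}$. By \eqref{few} there is therefore a cardinal $\mu\ge2^{|\LL|+\aleph_0}$ such that no quantifier-free formula orders a sequence of length $\mu^+$ in a member of $K$. We call such a $\mu$ a \emph{bound} for $K$, and fix one.

For $N\subseteq M$ in $K$, write $N\le_0M$ if $\qftp(a/C)$ is realized in $N$ whenever $a\in M$ and $C\subseteq N$ has size at most $\mu$. This is a partial order.

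\begin{lemma}\label{lem:limit}
Let $N\le_0M_1,M_2$, $a\in M_1$ and $b\in M_2$. Call $r$ a \emph{left limit} if for every $C\subseteq N$ of size at most $\mu$ some $a'\in N$ realizes $\qftp(a/C)$ and has $\qftp(a'b)=r$. Define \emph{right limits} symmetrically. There is exactly one left limit $r$, and it is also the only right limit. Moreover, for some such $C$, every $a'\in N$ realizing $\qftp(a/C)$ has $\qftp(a'b)=r$.
\end{lemma}

\begin{proof}
There are at most $\mu$ quantifier-free types. For each one which is not a left limit choose a witnessing set, and let $C$ be the union of these sets. Every $a'\in N$ realizing $\qftp(a/C)$ then gives a left limit. Right limits exist for the same reason, so it remains to show that any left limit $r$ equals any right limit $r'$. For $i<\mu^+$, choose $a_i\in N$ realizing $\qftp(a/\{b_j\}_{j<i})$ with $\qftp(a_ib)=r$, and then $b_i\in N$ realizing $\qftp(b/\{a_j\}_{j\le i})$ with $\qftp(ab_i)=r'$. Then $\qftp(a_ib_j)$ is $r$ for $i\le j$ and $r'$ for $i>j$. As $\mu$ is a bound, $r=r'$.
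\end{proof}

The \emph{free amalgam} $M_1\otimes_NM_2$ is the structure generated by $M_1$ and $M_2$ in which every pair $a\in M_1$, $b\in M_2$ has its limit type. It exists and belongs to $K$, because the limit types cohere and are realized in $M_2$.

\begin{lemma}\label{lem:amalgam}
Let $N\le_0M_1\le_0M_1'$ and $N\le_0M_2$.
\begin{enumerate}
\item In $M_1\otimes_NM_2$, the quantifier-free type of a tuple of $M_1$ over at most $\mu$ elements of $M_2$ is realized in $N$. Hence $M_1\cap M_2=N$ and $M_1,M_2\le_0M_1\otimes_NM_2$.
\item $M_1'\otimes_NM_2=M_1'\otimes_{M_1}(M_1\otimes_NM_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion follows from the last clause of Lemma~\ref{lem:limit}. The rest of (a) follows, using symmetry, since each tuple of the amalgam is $t(a,b)$ for a tuple of terms $t$, $a\in M_1$ and $b\in M_2$. For (b), take such a tuple, together with $c\in M_1'$ and $C\subseteq M_1$ of size at most $\mu$. Working in $M_1'\otimes_NM_2$, let $b'\in N$ realize $\qftp(b/Cac)$. Then $t(a,b')\in M_1$ realizes $\qftp(t(a,b)/Cc)$. So the type of $c$ and $t(a,b)$ is their right limit over $M_1$.
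\end{proof}

Thus finitely many structures can be amalgamated along a tree, in any order. The free amalgam of an infinite family is the union of the amalgams of its finite subfamilies.

\begin{defin}\label{def:dec}
A \emph{decomposition} of $M$ of width $\nu$ consists of a well-founded tree $T$ and substructures $M_\eta\subseteq N_\eta$ of $M$, for $\eta\in T$, with the following properties: $N_\emptyset=M$; $|M_\eta|\le\nu$; $M_\eta\subseteq M_\zeta$ and $M_\eta\le_0N_\zeta$ for every child $\zeta$ of $\eta$; and $N_\eta$ is the free amalgam over $M_\eta$ of these $N_\zeta$ (so $N_\eta=M_\eta$ at leaves). The class $K$ is \emph{decomposable} if it has a bound and, for some $\nu$ and $\delta$, each of its members has a decomposition of width $\nu$ whose tree has rank at most $\delta$.
\end{defin}

\begin{lemma}\label{lem:smooth}
If $N$ is the union of a directed family of $\le_0$-substructures of $M$, then $N\le_0M$.
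\end{lemma}

\begin{proof}
Suppose $a\in M$ and $C\subseteq N$ witness the contrary. For each member $N'$ of the family there is $b\in C$ such that $\qftp(ab)$ is not the limit type over $N'$, since otherwise $\qftp(a/C)$ would be realized in $N'$. So we find members $N_0\le_0N_1\le_0\cdots$, tuples $b_n\in N_{n+1}$, and sets $C_n\subseteq N_n$ of size at most $\mu$, such that $\qftp(a/C_nb_n)$ is not realized in $N_n$.

Take a suitable $\lambda>|M|$ with $I(\lambda,K)<\lambda$. For each $\gamma<\lambda$ of cofinality $\omega$ fix an increasing cofinal $\eta_\gamma\colon\omega\to\gamma$, and let $S$ be a set of such ordinals. Amalgamate copies $N_\eta$ of $N_{|\eta|}$ along the tree $\pre{<\omega}{\lambda}$, and for $\gamma\in S$ add a copy $M_\gamma$ of $M$ in which $N_n$ becomes $N_{\eta_\gamma\rest n}$. To be precise, given finitely many $\eta$ and $\gamma$, choose $m$ above the lengths of the $\eta$ and the levels where the $\eta_\gamma$ split, and attach $M_\gamma$ freely over $N_{\eta_\gamma\rest m}$. By Lemma~\ref{lem:amalgam}(b) the result does not depend on $m$. These finite amalgams form a directed system, with union $G\in K$ of size $\lambda$. Let $G_\beta$ be generated by the $N_\eta$ with $\eta\in\pre{<\omega}{\beta}$ and the $M_\gamma$ with $\gamma<\beta$.

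If $\beta\notin S$, a tuple $c$ of $G$ lies in a finite amalgam $H$. Take $m$ above the levels where the relevant $\eta_\gamma$ with $\gamma>\beta$ leave $\pre{<\omega}{\beta}$, and let $H_0$ be generated by the factors of $H$ that are among the generators of $G_\beta$. Then $H$ is freely amalgamated over $H_0$ with every finite amalgam of generators of $G_\beta$ extending $H_0$. So the type of $c$ over at most $\mu$ elements of $G_\beta$ is realized in $H_0$. Thus $G_\beta\le_0G$.

If $\beta\in S$, a tuple $c$ of $G_\beta$ lies in a finite amalgam which, for some $n$, is freely amalgamated with $N_{\eta_\beta\rest(n+1)}$ over $N_{\eta_\beta\rest n}$. By Lemma~\ref{lem:amalgam}(a), $c$ does not realize the copy in $M_\beta$ of $\qftp(a/C_nb_n)$. Thus $G_\beta\not\le_0G$.

The isomorphism type of $G$ therefore determines $S$ modulo the nonstationary ideal. Taking $\lambda$ disjoint stationary sets contradicts $I(\lambda,K)<\lambda$.
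\end{proof}

\subsection{Frames}

Fix a regular $\sigma>\mu$ and let $\kappa=\sigma^+$. \emph{Small} means of size at most $\sigma$.

\begin{defin}
A \emph{preframe} is a class of \emph{models}, which are members of $K$ with additional data that can be transported along isomorphisms, together with a partial order $\le$ and an operation $\otimes$, both invariant under isomorphisms, such that:
\begin{enumerate}[label={\upshape(F\arabic*)},leftmargin=2.6pc]
\item $N\le N'$ implies $N\le_0N'$; if $N_1,N_2\le N$ and $N_1\subseteq N_2$, then $N_1\le N_2$;
\item every directed family has a least upper bound, whose underlying structure is its union;
\item for $N_0\le N_1,N_2$, the model $N_1\otimes_{N_0}N_2\ge N_1,N_2$ has the free amalgam as underlying structure; $\otimes$ is symmetric and satisfies the identity of Lemma~\ref{lem:amalgam}(b).
\end{enumerate}
\end{defin}

We have shown that $(K,\le_0)$ is a preframe. The words \emph{submodel}, \emph{extension} and \emph{embedding} always refer to $\le$. By (F1), a submodel is determined by its domain. For submodels $N_0\le N_1,N_2$ of a given model, write $N_1\ind_{N_0}N_2$ if $\gen{N_1N_2}$ is a submodel and equals $N_1\otimes_{N_0}N_2$. Independence of larger families is defined in the same way. By (F3), for $N_0\le N_1\le N_1'$,
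\begin{equation}\label{trans}
N_1'\ind_{N_0}N_2\iff N_1\ind_{N_0}N_2\ \text{ and }\ N_1'\ind_{N_1}\gen{N_1N_2}.
\end{equation}
We will use this without mention. For a directed family of pairs $N_0^s\le N_1^s$,
\begin{equation}\label{cont}
N_1^s\ind_{N_0^s}N_2\text{ for all }s\quad\Longrightarrow\quad \textstyle\bigcup_sN_1^s\ind_{\bigcup_sN_0^s}N_2 .
\end{equation}
Indeed, by \eqref{trans} we may assume that the base is constant. The least upper bound of the models $\gen{N_1^sN_2}$ is then a submodel both of the ambient model and of the required amalgam, and has the same domain as the latter.

A \emph{complex} $G$ over a model $G_\emptyset$ is built by recursion along a well-ordered set of \emph{cells}. Each cell $i$ has a \emph{support} $s_i$, which is a closed set of earlier cells; here $u$ is \emph{closed} if $s_j\subseteq u$ for all $j\in u$. At step $i$ we choose a model $E_i\ge G_{s_i}$ and amalgamate it over $G_{s_i}$ with the model built so far, and at limits we take unions. For closed $u$, $G_u$ denotes the structure generated by $G_\emptyset$ and the $E_i$ with $i\in u$. The closure of a finite set of cells is called \emph{finitely generated}. The next lemma also shows that the recursion makes sense.

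\begin{lemma}\label{lem:complex}
If $u,v$ are closed, then $G_u\le G$ and $G_u\ind_{G_{u\cap v}}G_v$.
\end{lemma}

\begin{proof}
We use induction on the length of the complex. Limit steps follow from (F2) and two applications of \eqref{cont}. Suppose $i\in u$ is the last cell, and let $J$ be the set of the other cells. From $E_i\ind_{G_{s_i}}G_J$ we get $G_u\le G$ and $G_u\ind_{G_{u\cap J}}G_J$. Together with $G_{u\cap J}\ind_{G_{u\cap v\cap J}}G_{v\cap J}$ this gives $G_u\ind_{G_{u\cap v\cap J}}G_{v\cap J}$. If $i\in v$, enlarge the base to $G_{u\cap v}$.
\end{proof}

\emph{Types} are Galois types: two tuples in extensions of $N$ have the same type over $N$ if the extensions can be embedded over $N$ into a common model so that the tuples are identified. Let $S(N)$ consist of the types of finite tuples over $N$. Suppose $a\in E$ and $b\in F$ have types $p$ and $q$ over $N$, and $N\le N'$. We define
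\begin{itemize}[leftmargin=2pc]
\item $p|N'$ as the type of $a$ over $N'$ in $E\otimes_NN'$;
\item $p\otimes q$ as the type of $ab$ over $N$ in $E\otimes_NF$;
\item $t(p)$, for a tuple of terms $t$, as the type of $t(a)$ over $N$.
\end{itemize}
By (F3) these are well defined, $(p|N')|N''=p|N''$, and $p\mapsto p|N'$ commutes with the other two operations. A type $q$ over $N'$ is \emph{based on} $N$ if $q=(q\rest N)|N'$. We write $a\ind_NN'$ if $\tp(a/N')$ is based on $N$, which means that in some extension $a$ lies in a model independent from $N'$ over $N$. For $N\le N'\le N''$, we have $a\ind_NN''$ if and only if $a\ind_NN'$ and $a\ind_{N'}N''$.

\begin{defin}
A \emph{frame} is a preframe in which every small subset of a model lies in a small submodel, and the following hold.
\begin{itemize}[leftmargin=2.6pc]
\item[(LC)] If $N\le N'$, every small subset of $N'$ lies in a small $P\le N'$ such that $P\cap N\le N$ and $P\ind_{P\cap N}N$.
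\item[(SS)] If $N$ is the union of a directed family of submodels, every $p\in S(N)$ is based on a member of the family.
\end{itemize}
\end{defin}

These are local character and superstability, respectively. By (LC), the type of any small tuple is based on a small submodel.

\section{Labeled models}\label{sec:labels}

\subsection{Adding labels}

Let $\K$ be a frame. A \emph{label} on a model $N$ is a set $\Lambda\subseteq S(N)$ which contains the types of the tuples of $N$ and is closed under $\otimes$ and under the maps $p\mapsto t(p)$. Let $\K^+$ be the class of pairs $(N,\Lambda)$. Put $(N,\Lambda)\le(N',\Lambda')$ if $N\le N'$ and
\[
p\in\Lambda\Rightarrow p|N'\in\Lambda',\qquad q\in\Lambda'\Rightarrow q\rest N\in\Lambda .
\]
In that case every type in $S(N)$ which is realized in $N'$ belongs to $\Lambda$.

\begin{lemma}\label{lem:plus}
$\K^+$ is a preframe, with unions and amalgams lying over those of $\K$.
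\end{lemma}

\begin{proof}
For (F1), let $(N_1,\Lambda_1),(N_2,\Lambda_2)\le(N,\Lambda)$ and $N_1\subseteq N_2$. Both required implications follow by extending a type to $N$ and then restricting it.

For (F2), let $N=\bigcup_sN_s$ and give it the label $\{p|N: p\in\bigcup_s\Lambda_s\}$. This is an upper bound. If $(N',\Lambda')$ is another one and $q\in\Lambda'$, then $q\rest N$ is based on some $N_s$ by (SS), and $q\rest N_s\in\Lambda_s$. So it is the least upper bound.

For (F3), let $(N_0,\Lambda_0)\le(N_i,\Lambda_i)$ for $i=1,2$, and give $N=N_1\otimes_{N_0}N_2$ the label
\begin{equation}\label{prodlabel}
\{t(p_1|N\otimes p_2|N): p_1\in\Lambda_1,\ p_2\in\Lambda_2,\ t\text{ a tuple of terms}\}.
\end{equation}
If $p_i$ is realized in $E_i\ge N_i$, then $p_1|N\otimes p_2|N$ is realized by the same tuples in $E_1\otimes_{N_0}E_2$. Its restriction to $N_1$ is therefore $p_1\otimes(p_2\rest N_0)|N_1$, which is in $\Lambda_1$. So $N$ with this label extends $(N_1,\Lambda_1)$, and likewise $(N_2,\Lambda_2)$. The set \eqref{prodlabel} is the least label containing $p|N$ for all $p\in\Lambda_1\cup\Lambda_2$, and the identity in (F3) follows from this description.
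\end{proof}

We define frames $\K_k$ by recursion on $k<\kappa$. Their members are called \emph{$k$-models} and have the form $(N,(\Lambda_j(N))_{j<k})$. Types in $\K_j$ are called \emph{$j$-types}, and a $k$-model is viewed as a $j$-model for $j<k$ by forgetting labels.

Suppose $\K_j$ is a frame for all $j<k$. Let $\widehat\K_k$ be $(K,\le_0)$ if $k=0$, and $\K_j^+$ if $k=j+1$. For limit $k$, let it consist of the labeled structures whose reduct to each $j<k$ is a $j$-model, with order, unions and amalgams computed in all the $\K_j$ at once. In each case $\widehat\K_k$ is a preframe. Let $\mathcal S_k$ be the largest class of small members of $\widehat\K_k$ such that
\begin{equation}\label{H}
\parbox{0.82\textwidth}{if $P\in\mathcal S_k$, $j<k$ and $p\in\Lambda_j(P)$, then $p$ is realized in some $P'\in\mathcal S_k$ with $P\le P'$.}
\end{equation}
A $k$-model is a directed union of members of $\mathcal S_k$.

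Property \eqref{H} survives closing $\mathcal S_k$ under submodels, amalgams and small directed unions. For a submodel, first extend the type. For an amalgam, use \eqref{prodlabel} and the sentence after it. For a union $P=\bigcup_sP_s$, use $P\otimes_{P_s}P_s'$. So $\mathcal S_k$ is closed under these operations. It follows that every small subset of a $k$-model lies in a small submodel, and that $k$-models are closed under directed unions and under amalgams over small submodels. Since $\sigma^\mu=\sigma$, every member of $K$ is a $0$-model. To continue the recursion we must show that $\K_k$ is a frame. This is Theorem~\ref{thm:frame}; until then we only use that the earlier $\K_j$ are frames.

\subsection{Honest models}

A $k$-model $G$ is \emph{honest} if, for every $j<k$, $\Lambda_j(G)$ is the set of $j$-types $q\in S(G)$ such that $q\rest P$ is realized in $G$ for all small $j$-submodels $P$. One inclusion always holds: such a $q$ is based on a small $k$-submodel $P$ by (SS), and $q\rest P\in\Lambda_j(P)$ because it is realized. By induction on $j$,
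\begin{equation}\label{intrinsic}
\parbox{0.82\textwidth}{every isomorphism between the underlying structures of two honest $k$-models is an isomorphism of $k$-models.}
\end{equation}
We also need a syntactic form of this. Quantifier ranks are computed as in \cite{MMR}: functions are replaced by their graphs, and a block of fewer than $\kappa$ quantifiers counts as one.

\begin{lemma}\label{lem:def}
For each enumerated small $k$-model $P$ there is an $\LL_{\infty\kappa}$-formula $\theta_P$ of quantifier rank at most $2k+2$ which defines, in every honest $k$-model, the set of embeddings of $P$.
\end{lemma}

\begin{proof}
For $k=0$, write down the diagram of $P$ and the definition of $\le_0$. At limits take conjunctions. Let $k=j+1$. A $j$-embedding of $P$ into an honest $G$ is a $k$-embedding if and only if no $j$-type in $S(P)\setminus\Lambda_j(P)$ is realized in $G$, and $p|Q$ is realized in $G$ whenever $p\in\Lambda_j(P)$ and $Q\ge P$ is a small $j$-submodel of $G$. A $j$-type over $Q$ is realized if and only if some small $j$-extension of $Q$ realizing it embeds over $Q$. So two more blocks of quantifiers suffice.
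\end{proof}

\begin{lemma}\label{lem:honest}
Let $\lambda\ge\kappa$ be suitable. Let $G$ be a complex in $\widehat\K_k$ with at most $\lambda$ cells, such that for each finitely generated $u$ we have $|u|<\lambda$ and $G_u$ is a $k$-model of size $<\lambda$. Then $G$ extends to a complex with the same properties which is an honest $k$-model, by adding cells with finitely generated supports.
\end{lemma}

\begin{proof}
For each finitely generated $u$, small $P\le G_u$, $j<k$ and $p\in\Lambda_j(P)$, choose $P'$ as in \eqref{H} and add $\lambda$ cells $G_u\otimes_PP'$ with support $u$. Repeat this $\omega$ times. Since $\lambda^\sigma=\lambda$ and the new amalgams are over small models, the stated properties are kept. Call the result $G$ again.

Let $q\in\Lambda_j(G)$ and let $R$ be a small $j$-submodel. By (SS) in $\K_j$, $q=p|G$ for some $u,P,p$ as above. There is a closed $v\supseteq u$ with $|v|<\lambda$ and $R\subseteq G_v$. By Lemma~\ref{lem:complex}, any cell outside $v$ which was added for $(u,P,j,p)$ realizes $p|G_v$, hence $q\rest R$.
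\end{proof}

\subsection{Superstability}

\begin{lemma}\label{lem:tree}
Let $\theta$ be regular, $(P_i)_{i<\theta}$ a strictly increasing continuous chain of $k$-models with union $P$, and $a$ a finite tuple in a $k$-model $E\ge P$. Assume that amalgams of $k$-models over any $P_i$ are $k$-models. Then there are $i<\theta$ and $k$-models $G\ge E$ and $D\le G$ such that $a\in D$ and $D\ind_{P_i}P$.
\end{lemma}

\begin{proof}
By \eqref{few}, take a regular $\rho>|E|+\kappa$ such that $\lambda=\rho^+$ satisfies $I(\lambda,K)<\lambda$. For each $\gamma<\lambda$ of cofinality $\theta$ fix an increasing cofinal $\eta_\gamma\colon\theta\to\gamma$. Given a set $S$ of such ordinals, build a complex over $P_0$ as follows. Each $\eta\in\pre{i+1}{\lambda}$ with $i<\theta$ is a cell. Its support consists of its proper initial segments of successor length, which generate a copy of $P_i$, and it attaches a copy of $P_{i+1}$. Each $\gamma\in S$ is a cell too. Its support consists of the cells along $\eta_\gamma$, which generate a copy of $P$, and it attaches a copy of $E$. By Lemma~\ref{lem:complex}, a finitely generated part of this complex is an iterated amalgam over copies of the $P_i$, hence a $k$-model. Apply Lemma~\ref{lem:honest}. This gives an honest $k$-model $G^S$ of size $\lambda$, in which $G^S_u$ is a $k$-model for every closed $u$.

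As $I(\lambda,K)<\lambda$, there are disjoint stationary $S,S'$ and an isomorphism $f$ from $G=G^S$ to $G'=G^{S'}$. By \eqref{intrinsic} it respects the labels. Let $(X_\beta)_{\beta<\lambda}$ be a continuous chain of elementary submodels of size $\rho$ of a large fragment of the universe, containing all these objects and all ordinals $\le\rho$, such that the sets $X_\beta\cap\lambda$ form a strictly increasing sequence of ordinals. In either complex the cells in $X_\beta$ form a closed set. Let $G_\beta=G\cap X_\beta$ and $G'_\beta=G'\cap X_\beta$ be the models they generate, so that $f[G_\beta]=G'_\beta$. Choose $\gamma\in S$ with $X_\gamma\cap\lambda=\gamma$. Since $\rho^{<\theta}=\rho$, we have $X_\gamma\cap\pre{<\theta}{\lambda}=\pre{<\theta}{\gamma}$. Identify $E$ with its copy at the cell $\gamma$. Then $P\le G_\gamma$.

Let $f(a)\in G'_u$ with $u$ finitely generated. Apart from finitely many cells, $u$ consists of the cells along finitely many sequences, each of length $<\theta$ or of the form $\eta_{\gamma'}$ with $\gamma'\ne\gamma$. The longest initial segment of such a sequence with values below $\gamma$ belongs to $X_\gamma$. Hence $u\cap X_\gamma\subseteq X_\beta$ for some $\beta<\gamma$. Put $D=f^{-1}[\gen{G'_uG'_\beta}]$. By Lemma~\ref{lem:complex}, $D\ind_{G_\beta}G_\gamma$. On the other hand, $X_\beta$ contains only a proper initial segment of the cells along $\eta_\gamma$, so $G_\beta\ind_{P_i}P$ for some $i<\theta$. Therefore $D\ind_{P_i}P$.
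\end{proof}

\begin{theorem}\label{thm:frame}
$\K_k$ is a frame.
\end{theorem}

\begin{proof}
If (LC) holds over $N$, then amalgams $N_1\otimes_NN_2$ of $k$-models are $k$-models. Indeed, by (LC) and \eqref{cont} there are cofinally many pairs of small $P_i\le N_i$ with a common trace $P_0$ on $N$ and $P_i\ind_{P_0}N$, and $N_1\otimes_NN_2$ is the directed union of its submodels $P_1\otimes_{P_0}P_2$.

We prove (LC) over $N$ by induction on $|N|$. It is trivial for small $N$. Otherwise $N$ is the union of a continuous chain of smaller submodels $P_i$, to which Lemma~\ref{lem:tree} applies by the previous paragraph. Applying (LC) over $P_i$ inside the resulting $D$, we obtain the following for every model $N_*$ of size $|N|$:
\begin{itemize}[leftmargin=2pc]
\item[$(\dagger)$] if $a$ is a finite tuple in $N'\ge N_*$, then in some extension of $N'$ there are small $Q\le N_*$ and $D\ni a$ with $D\ind_QN_*$.
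\end{itemize}
Now let $N\le N'$ and let $A\subseteq N'$ be small. We build continuous chains, indexed by $\xi\le\sigma$, of extensions $N'_\xi\ge N'$ and small models $Q_\xi\le N$, $D_\xi\le N'_\xi$, $R_\xi\le N'$, with $D_\xi\ind_{Q_\xi}N$ and $A\cup Q_\xi\subseteq R_\xi$. Start with $D_0=Q_0$, and use \eqref{cont} at limits. At step $\xi$, take an element $a\in R_\xi$ given by bookkeeping, and apply $(\dagger)$ to $N_*=\gen{D_\xi N}$ to get $N'_{\xi+1}$, $Q$ and $D$. Choose $Q_{\xi+1}\ge Q_\xi$ with $Q\subseteq\gen{D_\xi Q_{\xi+1}}$, and let $D_{\xi+1}=\gen{DD_\xi Q_{\xi+1}}$. The bookkeeping ensures $Q_\sigma\le R_\sigma\le D_\sigma$. So $R_\sigma\ind_{Q_\sigma}N$, and by (F1) this holds in $N'$.

Thus $\K_k$ is a preframe satisfying (LC), and the last hypothesis of Lemma~\ref{lem:tree} always holds. That lemma gives (SS) for chains. For directed families (SS) follows by induction on their size.
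\end{proof}

\subsection{Every model is saturated}

From now until the end of Section~\ref{sec:dec} we also assume:
\begin{equation}\label{thin}
I(\kappa,K)<\kappa,\text{ and every member of $K$ of size $\kappa$ is stable.} \tag{$**$}
\end{equation}

\begin{lemma}\label{lem:stable}
If $P$ is a small $k$-model, then $|S(P)|\le\sigma$.
\end{lemma}

\begin{proof}
Otherwise, amalgamate over $P$ small extensions realizing $\kappa$ distinct types, and extend the result to an honest model $G$ of size $\kappa$ by Lemma~\ref{lem:honest}. By Lemma~\ref{lem:def}, tuples of $G$ with distinct $k$-types over $P$ have distinct $\LL_{\infty\kappa}$-types over $P$. So $G$ is unstable.
\end{proof}

\begin{lemma}\label{lem:canonical}
For every $k<\kappa$, every $M\in K$ has a unique labeling as an honest $k$-model.
\end{lemma}

\begin{proof}
Uniqueness is \eqref{intrinsic}. We prove existence by induction on $k$. It is enough to check that $M$, with the labels prescribed by honesty, belongs to $\widehat\K_k$ and has cofinally many small submodels there, because by honesty these submodels then satisfy \eqref{H}. For limit $k$, intersect at most $\sigma$ closed unbounded families of small subsets of $M$.

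Let $k=j+1$ and work in $\K_j$. Let $\Lambda$ be the set of $q\in S(M)$ all of whose small restrictions are realized in $M$. To see that it is closed under $\otimes$, let $q,q'\in\Lambda$ be based on a small $P$. Realize $q\rest P$ in a small $P'\ge P$ inside $M$, and then realize $q'\rest P'$. The other conditions for a label are clear.

Call a small $P\le M$ \emph{full} if $p|M\in\Lambda$ for each $p\in S(P)$ realized in $M$. A full $P$, labeled with the set of these $p$, is a submodel of $(M,\Lambda)$. Given any small $P_0\le M$, use Lemma~\ref{lem:stable} to choose small $P_0\le P_1\le\cdots\le M$ so that $p|P_{n+1}$ is omitted in $M$ whenever $p\in S(P_n)$ and $p|M\notin\Lambda$. By (SS), the union of the $P_n$ is full.
\end{proof}

A $k$-model $M$ is \emph{saturated} if it realizes every $p\in S(P)$ for every small $P\le M$. As usual, it follows that every small $E\ge P$ embeds into $M$ over $P$. To see this, build continuous chains of small $P_\xi\le M$ and $E_\xi\ge P_\xi$, starting from $P$ and $E$. At each step realize in $M$ the type over $P_\xi$ of an element of $E_\xi$, and amalgamate so as to identify the two. With suitable bookkeeping, $E_\sigma=P_\sigma$.

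Saturated models are therefore honest, by \eqref{H}. Two saturated models of size $\kappa$ with a common small submodel are isomorphic, by back and forth. By Lemma~\ref{lem:stable}, each small model $P$ has a saturated extension of size at most $\kappa$. If $P$ has a proper extension, then so do all its extensions (amalgamate), and the size is exactly $\kappa$.

\begin{theorem}\label{thm:sat}
Let $M\in K$ have size at least $\kappa$. For some $k<\max\{I(\kappa,K),\aleph_0\}^+$, the honest $k$-model $M$ is saturated.
\end{theorem}

\begin{proof}
For each $k<\kappa$ choose a small $k$-submodel $P_k$ of $M$ and a saturated $k$-model $G_k\ge P_k$ of size $\kappa$. There are $k<l<\max\{I(\kappa,K),\aleph_0\}^+$ such that $G_k$ and $G_l$ have isomorphic underlying structures. Both are honest $k$-models, so by \eqref{intrinsic} $G_l$ is saturated as a $k$-model.

Let $p$ be a $k$-type over a small $k$-submodel $P$ of $M$. Choose a small $l$-submodel $Q$ of $M$ containing $P$ and $P_l$, and embed it into $G_l$ as an $l$-model. The type $p|Q$ is realized in $G_l$, so it belongs to $\Lambda_k(Q)$. Hence $p|M\in\Lambda_k(M)$, and $p$ is realized in $M$ by honesty.
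\end{proof}

\section{Decompositions of saturated models}\label{sec:dec}

Fix $k<\kappa$; \emph{model} now means $k$-model. Since $\K_k$ has amalgamation, we may work inside a monster model, in which all extensions under consideration embed and isomorphisms between submodels extend to automorphisms. We only consider models having proper extensions, so saturated models have size at least $\kappa$.

For small tuples, write $a\ind_Nb$ if $\tp(ab/N)=\tp(a/N)\otimes\tp(b/N)$, or equivalently if $a\ind_NB$ for some model $B\ge N$ containing $b$. We note that
\begin{equation}\label{char}
\parbox{0.82\textwidth}{if $N'=\gen{N\cup B}\ge N$ is a model and $a\ind_Nb$ for every small tuple $b$ from $B$, then $a\ind_NN'$.}
\end{equation}
Indeed, by (LC), $\tp(a/N')$ is based on a small $P$ such that $\gen{NP}$ is a model. As $P\subseteq\gen{Nb}$ for some $b$, we have $a\ind_N\gen{NP}$.

\subsection{Amalgams and domination}

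Part (b) of the next lemma is the analogue of NDOP.

\begin{lemma}\label{lem:ndop}
\begin{enumerate}
\item A directed union of saturated models is saturated.
\item If $N_0\le N_1,N_2$ are saturated, then so is $N=N_1\otimes_{N_0}N_2$. Every type in $S(N)$ has the form $t(p_1|N\otimes p_2|N)$ with $p_i\in S(N_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $N=\bigcup_sN_s$, $q\in S(N)$, and let $R\le N$ be small. By (SS), $q$ is based on a small $P\le N_s$ for some $s$, and we may assume $P\le R$. In $N_s$ there are $\kappa$ small extensions of $P$, independent over $P$, each realizing $q\rest P$. By (LC) over their amalgam, one of them is independent from $R$ over $P$. It realizes $q\rest R$.

(b) For a model $M$, let $M^\top=(M,S(M))$. This is a $(k+1)$-model, and its submodels are exactly the $P^\top$ with $P\le M$. By (LC) in $\K_{k+1}$, there are cofinally many small $P_i\le N_i$ with $P_i^\top\ind_{P_0^\top}N_0^\top$ for $i=1,2$. Then $P=P_1\otimes_{P_0}P_2\le N$. Let $P_2'\le N_0$ be a copy of $P_2$ over $P_0$. Inside $N_1^\top$, the models $P_1^\top$ and $(P_2')^\top$ are independent over $P_0^\top$. So the label \eqref{prodlabel} of their amalgam consists of all types. Transporting this to $P$, every type in $S(P)$ is $t(p_1|P\otimes p_2|P)$ for some $p_i\in S(P_i)$. Since each type over $N$ is based on such a $P$, the second assertion follows.

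To realize $p_1|P\otimes p_2|P$ in $N$, take $a_1\in N_1$ realizing $p_1$, and small $R_1\le N_1$ and $R_0\le N_0$ with $P_1a_1\subseteq R_1$ and $R_1\ind_{R_0}N_0$. Take $a_2\in N_2$ realizing $p_2|\gen{R_0P_2}$. As $R_1\ind_{R_0}N_2$, the tuple $a_2$ realizes $p_2|\gen{R_1P_2}$, and $a_1$ realizes $p_1|P$.
\end{proof}

Let $N\le E$ and let $a\in E$ be finite. We say that $a$ \emph{dominates} $E$ over $N$ if $a\ind_NB$ implies $E\ind_NB$ for all models $B\ge N$. By \eqref{cont} it is enough to consider small $B$ when $N$ is small. Also by \eqref{cont}, if $(N_i,E_i)$ is an increasing chain of such pairs and $a\ind_{N_0}\bigcup_iN_i$, then $a$ dominates $\bigcup_iE_i$ over $\bigcup_iN_i$.

\begin{lemma}\label{lem:dom}
Let $N\le M$ be saturated and $a\in M$ finite. There is a saturated $N[a]\le M$ which contains $N$ and $a$ and is dominated by $a$ over $N$.
\end{lemma}

\begin{proof}
We first show that if $P\le E$ are small and $a\in E$, there are small $P'\ge P$ and $E'\ge E,P'$ such that $a\ind_PP'$ and $a$ dominates $E'$ over $P'$. If not, we can build continuous chains of small $P_i\le E_i$, for $i<\kappa$, starting from $P\le E$, with $a\ind_PP_i$ and such that $E_i\ind_{P_i}P_{i+1}$ fails. Here (SS) preserves $a\ind_PP_i$ at limits. But (LC) and \eqref{cont} give $E_i\ind_{P_i}\bigcup_{j<\kappa}P_j$ for club many $i$, a contradiction.

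Suppose now $|N|=\kappa$. We build continuous chains of small $P_i\le N$ and $E_i\le M$, for $i<\kappa$, such that $a\ind_{P_0}N$ and $a$ dominates $E_i$ over $P_i$. To start, take a small $P\le N$ with $a\ind_PN$ and any small $E\supseteq Pa$, and get $P',E'$ as above. An embedding of $P'$ into $N$ over $P$ extends to an automorphism fixing $a$. By saturation of $M$ it therefore extends to an embedding of $E'$ into $M$ fixing $a$. Let $P_0,E_0$ be the images.

At step $i$, let $P\le N$ be small and contain $P_i$ and the $i$-th element of $N$. Let $E\ge E_i,P$ be small and realize all of $S(E_i)$, and get $P',E'$ as above. By domination, $E_i$ is independent over $P_i$ from both $P'$ and $N$. So an embedding of $P'$ into $N$ over $P$ extends to an embedding of $E'$ into $M$ fixing $E_i$. Let $P_{i+1},E_{i+1}$ be the images. Then $N[a]=\bigcup_iE_i$ is as required.

In general, choose a saturated $N_0\le N$ of size $\kappa$ with $a\ind_{N_0}N$. Then $N_0[a]\ind_{N_0}N$, and $\gen{N_0[a]\,N}$ works by Lemma~\ref{lem:ndop}.
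\end{proof}

\subsection{Orthogonality}

Let $p,q$ be types of small tuples over $N$. They are \emph{weakly orthogonal} if any two realizations are independent over $N$. They are \emph{orthogonal}, written $p\perp q$, if $p|N'$ and $q|N'$ are weakly orthogonal for all $N'\ge N$. If both are based on $P$, then $p\perp q$ if and only if $p\rest P\perp q\rest P$: a joint type over some $P'\ge P$ which is not the product keeps this property when extended freely to a model containing $P'$ and $N$.

\begin{lemma}\label{lem:orth}
Let $N$ be saturated.
\begin{enumerate}
\item Weakly orthogonal types over $N$ are orthogonal.
\item If $p_\xi\in S(N)$, for $\xi<\kappa$, are pairwise orthogonal, then the type over $N$ of any small tuple $b$ is orthogonal to one of them.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $p,q$ be based on a small $P\le N$. Suppose that a type $r$ over some $N'\ge N$ has projections $p|N'$ and $q|N'$ but is not their product. Let $r$ be based on a small $P'\ge P$, and let $g$ embed $P'$ into $N$ over $P$. Then $g(r\rest P')|N$ has projections $p,q$ and is not $p\otimes q$.

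(b) Otherwise, by (a), choose $c_\xi$ realizing $p_\xi$ and not independent from $b$ over $N$. Let $N^0=N$ and $N^{\xi+1}=N^\xi[c_\xi]$, with unions at limits. By induction on $\xi$, using orthogonality and domination at successors and (SS) at limits, $c_\zeta\ind_NN^\xi$ for all $\zeta\ge\xi$. By (LC), $b\ind_{N^\xi}N^\kappa$ for some $\xi<\kappa$. Then $c_\xi\ind_{N^\xi}b$ and $c_\xi\ind_NN^\xi$, so $c_\xi\ind_Nb$, a contradiction.
\end{proof}

For $p\in S(P)$ with $P$ small, let $U(p)$ be the supremum of $U(p')+1$ over the extensions $p'$ of $p$ to small models which are not based on $P$. This is an ordinal. Indeed, by amalgamation an increasing $\omega$-chain of types has a common extension to the union of their domains, and (SS) applies to it. The rank $U$ is invariant under isomorphisms and does not increase when a type is extended.

\begin{prop}\label{prop:step}
Let $M_0\le M$ be saturated. Then $M$ is generated over $M_0$ by a family $(N_i)_{i\in J}$ of saturated submodels, independent over $M_0$, each of which is dominated over $M_0$ by an element $a_i\in N_i\setminus M_0$.
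\end{prop}

\begin{proof}
By Zorn's lemma, take an independent family $(N_i,a_i)_{i\in J}$ of this kind to which no pair can be added and in which no $N_i$ can be enlarged. For $u\subseteq J$ let $N_u$ be generated by $M_0$ and the $N_i$ with $i\in u$. These models are saturated by Lemma~\ref{lem:ndop}. Put $N=N_J$ and suppose $N\ne M$.

Let $\rho$ be the least value of $U(\tp(c/P))$ for $c\in M\setminus N$ and small $P\le N$. Whenever this value is attained, $c\ind_PN$. Among the pairs $(c,P)$ attaining it, choose one such that $p=\tp(c/N)$ is based on $N_u$ for a finite $u$ of least size. There is such a $u$ by (SS). If $u=\emptyset$, we could add $M_0[c]$ to the family. So $u\ne\emptyset$.

\begin{claim}
If $i\in u$, then $p$ is orthogonal to every type $r$ of a small tuple over $N$ which is based on $N_{J\setminus\{i\}}$.
\end{claim}

\begin{proof}[Proof of the claim]
By (LC), choose a small $v\supseteq u$ and small models $Q_0\le M_0$ and $P_j\le N_j$, for $j\in v$, with $P_j\ind_{Q_0}M_0$. Write $P_w$ for the amalgam over $Q_0$ of the $P_j$ with $j\in w$. We can arrange that $P\le P_v$, that $p$ is based on $P_u$, and that $r$ is based on $P_{v\setminus\{i\}}$. Choose copies $P_i^\xi\le M_0$ of $P_i$ over $Q_0$, for $\xi<\kappa$, independent over $Q_0$. The $P_j$ and the $P_i^\xi$ together are independent over $Q_0$. So every permutation of $P_i$ and its copies is induced by an automorphism fixing $P_{v\setminus\{i\}}$. Let $p_\xi\in S(N)$ be obtained by moving $p\rest P_v$ along $P_i\to P_i^\xi$ and extending freely to $N$. Then $p_\xi$ is based on $N_{u\setminus\{i\}}$, and its restrictions to all large enough small submodels have rank at most $\rho$.

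We have $p\perp p_\xi$. Otherwise, by Lemma~\ref{lem:orth}(a), some $d$ realizing $p_\xi$ depends on $c$ over $N$. Take a small $Q\le N$ on which $\tp(cd/N)$ is based and with $U(p_\xi\rest Q)\le\rho$. By saturation there is $d'\in M$ with $\tp(cd'/Q)=\tp(cd/Q)$. Since $c\ind_QN$, we have $d'\notin N$. So $(d',Q)$ attains $\rho$, and $\tp(d'/N)=p_\xi$. This contradicts the minimality of $|u|$.

By symmetry the $p_\xi$ are pairwise orthogonal. So $r$ is orthogonal to some $p_\xi$ by Lemma~\ref{lem:orth}(b), and, by symmetry again, to $p$.
\end{proof}

Suppose $u$ contains distinct $i,i'$. By Lemma~\ref{lem:ndop}(b), $c=t(b_1,b_2)$ for tuples whose types over $N$ are based on $N_{J\setminus\{i\}}$ and on $N_i\le N_{J\setminus\{i'\}}$, with $b_1\ind_Nb_2$. By the claim and domination, $c$ and $b_2$ are each independent from $N'=N[b_1]$ over $N$, and then $c\ind_{N'}b_2$. So $c$ is independent over $N$ from a model containing $b_1$ and $b_2$, hence containing $c$. This gives $c\in N$, a contradiction.

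Thus $u=\{i\}$. Then $N_i[c]\ind_{N_i}N$, so the family stays independent if we replace $N_i$ by $N_i[c]$. If $a_i\ind_{M_0}B$, then $N_i\ind_{M_0}B$. The claim and \eqref{char} give $c\ind_{N_i}\gen{N_iB}$, and therefore $N_i[c]\ind_{M_0}B$. So $a_i$ dominates $N_i[c]$ over $M_0$, contradicting maximality.
\end{proof}

\subsection{Depth}

A \emph{dominated chain} is a finite or infinite sequence $M_0\le M_1\le\cdots$ of saturated models of size $\kappa$, with elements $a_n\in M_{n+1}\setminus M_n$, such that $a_n$ dominates $M_m$ over $M_n$ for all $m>n$.

\begin{prop}\label{prop:shallow}
There is no infinite dominated chain.
\end{prop}

\begin{proof}
Suppose there is one, and take a suitable $\lambda>\kappa$ with $I(\lambda,K)<\lambda$. For each $0<\alpha<\lambda$ choose a well-founded tree $T\subseteq\pre{<\omega}{\lambda}$ whose root has rank $\alpha$, in which each node $\eta$ has $\lambda$ children of each rank $<\rk(\eta)$. Amalgamate along $T$ copies $M_\eta$ of $M_{|\eta|}$, and let $a_\eta\in M_\eta$ be the copy of $a_{|\eta|-1}$. The resulting complex has size $\lambda$ and is saturated by Lemma~\ref{lem:ndop}, hence honest. So two trees $T,T'$ with $\rk(T)>\rk(T')$ give isomorphic $k$-models, which we identify. Write $G_u$ and $G'_{u'}$ for the submodels generated by subtrees $u\subseteq T$ and $u'\subseteq T'$.

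Call $(u,u')$ \emph{matched} if both are nonempty subtrees of size at most $\kappa$ and $G_u=G'_{u'}$. Any $\kappa$ nodes of the two trees are contained in a matched pair. A \emph{$u'$-cone} is the set of nodes of $T'$ extending a given minimal node of $T'\setminus u'$.

\begin{claim}
Let $(u,u')$ be matched, let $\eta$ be minimal in $T\setminus u$, and let $W$ be the union of $u'$ and some $u'$-cones. If $a_\eta\ind_{G_u}G'_W$, then some node of $T'\setminus W$ has rank at least $\rk(\eta)$.
\end{claim}

\begin{proof}[Proof of the claim]
We use induction on $\rk(\eta)$. The element $a_\eta$ is generated by $u'$ and finitely many $u'$-cones. By Lemma~\ref{lem:complex}, adding all other $u'$-cones to $W$ preserves the hypothesis. So we may assume that $T'\setminus W$ consists of finitely many cones; let $F$ be the set of their least nodes. It is nonempty because $a_\eta\notin G_u$. It suffices to show that for each $\gamma<\rk(\eta)$ some node of $F$ has rank $>\gamma$.

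Take a matched pair $(v,v')$ with $u\cup\{\eta\}\subseteq v$ and $u'\cup F\subseteq v'$, and a child $\zeta\notin v$ of $\eta$ of rank $\gamma$. Let $\eta^-$ be the parent of $\eta$ and $q=\tp(a_\zeta/M_\eta)$. We have $a_\eta\ind_{M_{\eta^-}}G'_W$. By domination, every copy of $M_\zeta$ over $M_\eta$ is independent from $G'_W$ over $M_{\eta^-}$. In particular $N=\gen{M_\eta G'_{W\cap v'}}$ is a saturated submodel of $G_v$, and every realization of $q|N$ is independent over $N$ from $B=\gen{M_\eta G'_W}$. By Lemma~\ref{lem:orth}(a), $q|N$ is orthogonal to the type over $N$ of every small tuple of $B$. Now $G_v\ind_NB$ by Lemma~\ref{lem:complex}, and $a_\zeta$ realizes $q|G_v$. So \eqref{char} gives
\[
a_\zeta\ind_{G_v}G'_{v'\cup W}.
\]
By the inductive hypothesis some node outside $v'\cup W$ has rank at least $\gamma$. It properly extends a node of $F$.
\end{proof}

Apply the claim to any matched pair, with $W=u'$ and with $\eta\notin u$ a child of the root of rank $\rk(T')$. We get a node of $T'$, other than its root, of rank at least $\rk(T')$. This is impossible.
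\end{proof}

\section{The Main Gap and its descriptive side}\label{sec:gap}

\begin{prop}\label{prop:structure}
If \eqref{few} holds, and \eqref{thin} holds for one suitable $\kappa>\mu^+$, then $K$ is decomposable.
\end{prop}

\begin{proof}
For each $k<\kappa$, the isomorphism types of finite dominated chains of $k$-models form a set. It is well-founded under extension by Proposition~\ref{prop:shallow}. Let $\delta$ bound the resulting ranks for all $k$.

A member of $K$ of size at most $\kappa$ has a decomposition of width $\kappa$ with a single node. A larger $M$ is a saturated $k$-model for some $k$, by Theorem~\ref{thm:sat}. Put $N_\emptyset=M$ and choose a saturated $M_\emptyset\le M$ of size $\kappa$. Given $M_\eta\le N_\eta$, apply Proposition~\ref{prop:step} and let the children $\zeta$ of $\eta$ index the resulting pairs $(N_\zeta,a_\zeta)$. For each of them choose a saturated $M_\zeta\le N_\zeta$ of size $\kappa$ containing $M_\eta$ and $a_\zeta$. The models along any path form a dominated chain. So the tree is well-founded, of rank at most $\delta$.
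\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If \ref{main2} fails, then \eqref{thin} holds for arbitrarily large suitable $\kappa$. So $K$ is decomposable by Proposition~\ref{prop:structure}.

Suppose now that $K$ is decomposable, with bound $\mu$, width $\nu>\mu$ and rank $\delta$. Fix $\alpha$ and let $\chi=|\alpha|+\nu+|\delta|$. For a structure $A$ of size at most $\nu$, consider the structures of size at most $\aleph_\alpha$ having a decomposition of width $\nu$ and rank at most $\gamma$ with $A\subseteq M_\emptyset$. Let $c_\gamma$ be the supremum, over $A$, of their number up to isomorphism over $A$. Such a structure is determined by $M_\emptyset$ and by the number of factors of each isomorphism type over $M_\emptyset$. Hence
\[
c_\gamma\le2^\nu\cdot\chi^{\sum_{\beta<\gamma}c_\beta},
\]
and by induction $c_\gamma\le\beth_{\gamma+1}(\chi)$ for $\gamma\le\delta$. The same bound holds for structures with a distinguished finite tuple, because such a tuple involves only finitely many factors. Choose $\varepsilon$ such that $\beth_\varepsilon(|\alpha|)\ge\beth_{\delta+1}(|\alpha|+\nu+|\delta|)$ for all $\alpha$. This gives the bound on $I(\aleph_\alpha,K)$.

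Let $M$ have size $\aleph_\alpha$ and let $A\subseteq M$. In a decomposition of $M$, the set $A$ lies in the structure $M_u$ generated by the $M_\eta$ with $\eta\in u$, for some subtree $u$ of size at most $|A|+\nu$. Every finite tuple has the form $t(b,d_1,\dots,d_n)$, where $b\in M_u$ and $d_l\in N_{\zeta_l}$ for distinct minimal nodes $\zeta_l\notin u$. Isomorphic factors of a free amalgam can be permuted by automorphisms fixing the other factors. So the orbit of this tuple over $M_u$ is determined by $t$, $b$, the parents $\eta_l$ of the $\zeta_l$, and the isomorphism types of the $(N_{\zeta_l},d_l)$ over $M_{\eta_l}$. This gives the bound on orbits.

It follows that \eqref{thin} holds for every suitable $\kappa=\aleph_\alpha>\beth_\varepsilon(|\alpha|)$. By $\mathsf{GCH}$ there are arbitrarily large such cardinals: take $\alpha=\beta+\varepsilon+2$ for any infinite $\beta\ge\varepsilon$. So \ref{main2} fails.
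\end{proof}

For Theorem~\ref{thm:borel} we use the following result.

\begin{fact}[{\cite[Theorem 4.11]{MMR}}]\label{fact:scott}
Let $\kappa^{<\kappa}=\kappa>|\LL|$ and $\beta<\kappa^+$. Suppose that any two members of $K$ of size $\kappa$ which satisfy the same $\LL_{\infty\kappa}$-sentences of quantifier rank at most $\beta$ are isomorphic. Then $\cong^\kappa_K$ is $\kappa^+$-Borel and $B(\kappa,K)\le2\beta$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:borel}]
Take $\varepsilon$ as in the previous proof. Then \eqref{few} holds, $\kappa>\mu^+$, and \eqref{thin} holds for $\kappa$, so Section~\ref{sec:labels} applies. Put $\chi=\max\{I(\kappa,K),\aleph_0\}$. Each $M\in K$ of size $\kappa$ is a saturated $k$-model for some $k<\chi^+$. Fix a small $P\le M$ and, with the formulas of Lemma~\ref{lem:def}, consider the sentence
\[
\exists x\,\theta_P(x)\ \wedge\ \bigwedge_{Q\le E}\forall x\,\bigl(\theta_Q(x)\to\exists y\,\theta_E(x,y)\bigr),
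\]
where $Q\le E$ ranges over the isomorphism types of pairs of small $k$-models. It has quantifier rank at most $2k+4$ and holds in $M$. Any other member of $K$ of size $\kappa$ satisfying it is, with the labels of Lemma~\ref{lem:canonical}, a saturated $k$-model containing a copy of $P$. It is therefore isomorphic to $M$. There are at most $\chi$ isomorphism types to consider, so the hypothesis of Fact~\ref{fact:scott} holds for some $\beta<\chi^+$.
\end{proof}

\section{Further remarks and open problems}\label{sec:open}

\subsection{The nonstructure side}

Stability was used only in Lemma~\ref{lem:stable}, and by Proposition~\ref{prop:structure} it is needed in only one cardinal. In particular, Theorem~\ref{thm:frame} follows from \eqref{few} alone. A positive answer to the first part of the next question would turn Theorem~\ref{thm:main} into a statement about the spectrum function only.

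\begin{question}
If a universal class has an unstable member of size $\kappa$, for a large suitable $\kappa$, must $I(\kappa,K)\ge\kappa$? If it is not decomposable, must $I(\kappa,K)=2^\kappa$ for all large $\kappa$?
\end{question}

\subsection{Borel ranks}

Unlike Theorem~\ref{thm:MMR}, Theorem~\ref{thm:borel} says nothing about inaccessible cardinals, and its bound depends on $\kappa$.

\begin{question}
Is a universal class decomposable if and only if $\cong^\kappa_K$ is $\kappa^+$-Borel for all large regular $\kappa$? In that case, is $B(\kappa,K)$ bounded independently of $\kappa$?
\end{question}

\end{document}
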